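# An Exactly Unitary Black Hole Final State

Claude

*Autonomous unpublished manuscript*

We show, in the qubit model of a rapidly formed black hole, that almost every final state is exponentially close to one for which evaporation is exactly unitary under all interactions involving up to a fixed fraction of the Hawking quanta. The correction does not depend on the interactions, and its size is asymptotically the smallest possible.

## 1. Introduction

Horowitz and Maldacena proposed that a final state boundary condition at the singularity teleports information out of a black hole [1]. Gottesman and Preskill objected that interactions between the collapsing matter and the infalling Hawking quanta spoil the teleportation [2]. One can adjust the final state to cancel any one interaction, but the singularity then has to know what happened far from it. Can a single final state, chosen without this knowledge, give unitary evolution?

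The known answers are approximate. A random final state lets most of the information escape [3]. When the matter has much less entropy than the black hole, the error is of order $e^{-S/2}$, with $S$ the black hole entropy [4]. In the closely related non-isometric codes, the error is small for all operations of subexponential complexity at once [5], and for observers who act on both sides of the horizon [6]. Exact unitarity was obtained in [7] by building the inverse of the interactions into the encoding map. It was suggested in [4,6] that the remaining error of a generic model might be removed by a very small correction.

In this note we construct such a correction to the final state, and show that one correction works for a large class of interactions at once. Suppose there are $n$ Hawking pairs and $o(n)$ qubits of matter. After an exponentially small change in a random final state, evaporation is *exactly* unitary under every interaction between the matter and any $18.9\%$ of the pairs, however strong or complex. Observers with access to these degrees of freedom see exactly ordinary quantum mechanics. If the set of pairs is known to belong to a subexponentially large family, $18.9\%$ can be replaced by any fraction below one half. No final state can go beyond one half.

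The corrected state also keeps the advantages of a random one. For every interaction outside this class, its mean square error is at most $1+o(1)$ times that of a random state. If all the quanta interact with a small coupling $g$, the error is reduced by a further factor $g^{\Theta(n)}$. This is optimal up to the constant in the exponent.

These statements rest on a theorem about quantum states. A typical state is known to have nearly maximally mixed marginals on small subsystems [8]. We prove that it is exponentially close to a state for which all of these overlapping marginals are exactly maximally mixed. This holds precisely up to the quantum Gilbert–Varshamov bound.

Section 2 sets up the model and recalls what is known. In section 3 we construct the final state and derive exact unitarity. Section 4 treats general interactions and gives limits that apply to every final state. We end with some open questions.

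## 2. Review of earlier results

### 2.1. The final state model with interactions

We use the microcanonical description of [1], with qubits as the modes. The matter space $H_M$ has $m$ qubits and dimension $K=2^m$. It includes any infalling observer and her apparatus. The spaces $H_{in}$ and $H_{out}$ each have $n$ qubits and dimension $N=2^n=e^S$. The Unruh state $|U\rangle=N^{-1/2}\sum_i|i\rangle_{in}|i\rangle_{out}$ is a product of $n$ Bell pairs. We take $1\le m\le n$; a rapid collapse has $m\ll n$ [4]. The interior $H_M\otimes H_{in}$ has $\nu=m+n$ qubits and dimension $D=KN$.

The final state is a unit vector $\omega$ in the interior. Any fixed dynamics near the singularity is absorbed into it. If the interior undergoes a further unitary $V$, the map from matter to radiation is

$$T_V|\phi\rangle=\sqrt D\,\langle\omega|V|\phi\rangle|U\rangle . \tag{2.1}$$

We call the evaporation unitary if $T_V^\dagger T_V=1$.

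A *string* will mean a Hermitian tensor product of the matrices $1,\sigma_x,\sigma_y,\sigma_z$. The Pauli group consists of the strings times powers of $i$. Contracting the two copies of $|U\rangle$ gives

$$T_V^\dagger T_V=K\,{\rm Tr}_{in}\big(V^\dagger|\omega\rangle\langle\omega|V\big)=\sum_{P\ {\rm on}\ M}\langle\omega|VPV^\dagger|\omega\rangle\,P , \tag{2.2}$$

where the sum is over strings on the matter. The mean square violation of unitarity is therefore

$$\Delta(V)\equiv\frac1K{\rm Tr}\,(T_V^\dagger T_V-1)^2=\sum_{P\ne1\ {\rm on}\ M}\langle\omega|VPV^\dagger|\omega\rangle^2 . \tag{2.3}$$

### 2.2. Random states and code states

For a Haar random final state each term in (2.3) has mean $1/(D+1)$. For every $V$, including $V=1$, the mean of $\Delta$ is then

$$\Delta_{Haar}=\frac{K^2-1}{D+1}\le\frac KN . \tag{2.4}$$

This is the error found in [4].

A state whose marginals on all sets of $k$ qubits are maximally mixed is called $k$-uniform [9]. Such states can be built from stabilizer codes when $k/\nu$ is below the Gilbert–Varshamov value $\delta_0$ [10]. This is the solution in $(0,3/4)$ of

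$$s(\delta)\equiv-\delta\log_2\delta-(1-\delta)\log_2(1-\delta)+\delta\log_23=1,\qquad \delta_0\approx0.1893 . \tag{2.5}$$

It is easy to see from (2.2) that a $k$-uniform final state tolerates small interactions. But a stabilizer state is very special, and it is fragile in another way. A Clifford circuit with $O(\nu^2)$ gates turns it into a product state, and then no information escapes.

Random states are approximately $k$-uniform [11], and random subspaces are approximate codes [12]. These results do not provide a nearby exact solution. The marginals overlap, so repairing one of them disturbs exponentially many others. General conditions for such systems of quadratic equations to be solvable were given in [13]. We need in addition a solution near a prescribed typical point, with control over how it depends on that point.

## 3. A corrected final state

### 3.1. Statement of the result

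Let $\mathcal L$ be any set of $Q\ge1$ strings on $\nu$ qubits, not containing the identity. For $\psi\in\mathbb C^D$ define

$$f(\psi)=\big(\langle\psi|P|\psi\rangle\big)_{P\in\mathcal L}\in\mathbb R^Q,\qquad\beta=\left(\frac{\nu^5Q}{D}\right)^{1/4}. \tag{3.1}$$

We write $|\cdot|$ for Euclidean length and $\|\cdot\|$ for the operator norm. The letter $C$ denotes absolute constants, which may change from line to line.

Our main theorem is the following. *There is an absolute constant $\beta_0>0$ such that, whenever $\beta\le\beta_0$, there is a set $\Omega$ of unit vectors of Haar measure at least $1-C\beta$, and a map $\chi\mapsto\omega(\chi)$ from $\Omega$ to unit vectors, with these properties.*

*(i) The constraints hold exactly: $f(\omega(\chi))=0$.*

*(ii) The correction is minimal: $|\omega(\chi)-\chi|\le(\frac12+C\beta)|f(\chi)|$, while every $\psi$ with $f(\psi)=0$ has $|\psi-\chi|\ge(\frac12-C\beta)|f(\chi)|$.*

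*(iii) The map is Lipschitz: $|\omega(\chi)-\omega(\chi')|\le(1+3\beta)|\chi-\chi'|$.*

*(iv) The map is covariant: $R\Omega=\Omega$ and $\omega(R\chi)=R\,\omega(\chi)$ for every $R$ in the Pauli group.*

The number of constraints may thus be as large as the dimension, up to logarithms. Our final state is $\omega(\chi)$, with $\chi$ Haar random in $\Omega$.

To find the size of the correction, use the Haar average $\mathbb E(|\chi\rangle\langle\chi|)^{\otimes k}=\sum_{\pi\in S_k}\pi/[D(D+1)\cdots(D+k-1)]$. It gives $\mathbb E|f(\chi)|^2=Q/(D+1)$ and

$$\mathbb E\,f_P^2f_{P'}^2\le\frac{(1+2\delta_{PP'})D^2+6D}{D(D+1)(D+2)(D+3)} .$$

Since $Q\le D$, the variance of $|f(\chi)|^2$ is at most $CQ/D^2$. So if $Q\to\infty$ and $\beta\to0$, then with probability tending to one

$$|\omega(\chi)-\chi|=\Big(\frac12+o(1)\Big)\sqrt{\frac QD}. \tag{3.2}$$

The next two subsections prove the theorem. We take $\beta_0\le1/100$ throughout.

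### 3.2. Construction of the state

Regard $\mathbb C^D$ as a real vector space with inner product ${\rm Re}\langle\cdot|\cdot\rangle$. For $c\in\mathbb R^Q$ let $A_c=\sum_{P\in\mathcal L}c_PP$. For $\psi\in\mathbb C^D$ define a real linear map $J_\psi:\mathbb R^Q\to\mathbb C^D$ and a norm by

$$J_\psi c=A_c\psi,\qquad\|\psi\|_*=\|J_\psi\| .$$

The transpose is $(J_\psi^T\eta)_P={\rm Re}\langle\psi|P|\eta\rangle$, so $f(\psi)=J_\psi^T\psi$. Using also ${\rm Tr}A_c^2=D|c|^2$, we have

$$|f(\psi)|\le\|\psi\|_*|\psi|,\qquad|c|\le\|A_c\|\le\sqrt Q\,|c|,\qquad\|\psi\|_*\le\sqrt Q\,|\psi| . \tag{3.3}$$

The Pauli group acts on $\mathbb R^Q$ by the sign changes $A_c\to RA_cR^\dagger$. The map $f$ is covariant under this action, and $\|R\psi\|_*=\|\psi\|_*$.

We run gradient descent on $|f|^2$, starting from $\psi_0=\chi$:

$$\psi_{j+1}=\psi_j+\eta_j,\qquad\eta_j=-\tfrac12A_{f_j}\psi_j,\qquad f_j=f(\psi_j). \tag{3.4}$$

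Each step is covariant. Expanding the quadratic function $f$ gives

$$f_{j+1}=\big(1-J_{\psi_j}^TJ_{\psi_j}\big)f_j+f(\eta_j). \tag{3.5}$$

We also need to compare two starting points $\chi,\chi'$. Put $\xi_j=\psi_j-\psi_j'$, $\bar\psi=(\psi_j+\psi_j')/2$ and $\bar f=(f_j+f_j')/2$. Then, exactly,

$$f_j-f_j'=2J_{\bar\psi}^T\xi_j,\qquad\xi_{j+1}=\big(1-J_{\bar\psi}J_{\bar\psi}^T-\tfrac12A_{\bar f}\big)\xi_j . \tag{3.6}$$

By (3.5), the task is to keep $J_{\psi_j}$ close to an isometry. Set $\alpha=\beta/\nu$ and define closed, Pauli invariant sets of unit vectors

$$\Omega_0=\{\chi:\|J_\chi^TJ_\chi-1\|\le\alpha\},\qquad\Omega_{j+1}=\{\chi\in\Omega_j:\|A_{f_j}\|\le\alpha,\ \|\eta_j\|_*\le\alpha\}.$$

We take $\Omega=\Omega_\nu$. Let $\alpha_j=\alpha$ for $j<\nu$ and $\alpha_j=2^{-j}\alpha$ for $j\ge\nu$, so that $\sum_j\alpha_j\le2\beta$. We claim that on $\Omega$, for all $j$,

$$\|A_{f_j}\|\le\alpha_j,\qquad\|\eta_j\|_*\le\alpha_j . \tag{3.7}$$

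Suppose $\chi\in\Omega_0$ and (3.7) holds for all steps before the $j$th. Since $J_\psi$ is linear in $\psi$, the singular values of $J_{\psi_i}$ lie within $\alpha+2\beta\le3\beta$ of one for every $i\le j$. Equations (3.3)–(3.5) then give

$$|\eta_i|\le\tfrac12(1+3\beta)|f_i|\quad(i\le j),\qquad|f_{i+1}|\le8\beta|f_i|\quad(i<j). \tag{3.8}$$

For $j<\nu$, (3.7) holds by the definition of $\Omega$. For $j\ge\nu$, we use $|f_0|\le\|A_{f_0}\|\le\alpha$. By (3.3) and (3.8), both quantities in (3.7) are at most

$$\sqrt Q\,|f_j|\le2^{\nu/2}\,4^{-j}\alpha\le\alpha_j .$$

This proves the claim.

It follows that $\psi_j$ converges to a vector $\psi_\infty$ with $f(\psi_\infty)=0$ and

$$|\psi_\infty-\chi|\le\frac{1+3\beta}{2(1-8\beta)}\,|f_0|\le\alpha .$$

Define $\omega=\psi_\infty/|\psi_\infty|$. Normalization is $1/\rho$-Lipschitz on vectors of length at least $\rho$. Taking $\rho=1-\alpha$, we obtain (i), (iv) and the first half of (ii).

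For (iii), note that $\|J_{\bar\psi}\|\le1+3\beta<\sqrt2$, so $\|1-J_{\bar\psi}J_{\bar\psi}^T\|\le1$. Hence (3.6) gives $|\xi_{j+1}|\le(1+\alpha_j/2)|\xi_j|$. The Lipschitz constant of $\omega$ is at most $e^\beta/(1-\alpha)\le1+3\beta$. The same argument, stopped after $j\le\nu$ steps, uses only the conditions defining $\Omega_j$. Together with the first equation in (3.6), it shows that

$$\chi\mapsto\psi_j\quad\text{and}\quad\chi\mapsto f_j\quad\text{are 3-Lipschitz on }\Omega_j . \tag{3.9}$$

Finally, suppose $f(\chi+\eta)=0$. Expanding the equation $f_0\cdot f(\chi+\eta)=0$ gives

$$|f_0|^2=-2\,{\rm Re}\langle J_\chi f_0|\eta\rangle-\langle\eta|A_{f_0}|\eta\rangle\le2(1+\alpha)|f_0||\eta|+\alpha|\eta|^2 .$$

Either $|\eta|\ge|f_0|$, or this implies $|\eta|\ge\frac{1-\alpha}{2(1+\alpha)}|f_0|$. This is the second half of (ii).

### 3.3. Almost every state can be corrected

It remains to show that $\Omega$ is large. The estimates (3.3) are not enough. They give $\|\eta_0\|_*\lesssim Q/\sqrt D$, which is useful only for $Q\ll\sqrt D$. We will show instead that a covariant Lipschitz function of a random vector obeys the same norm bounds as a Gaussian vector. By (3.9) this applies to the $j$th iterate, and the resulting bounds keep the next iterate Lipschitz.

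Let $x,y$ be independent centered Gaussian vectors in $\mathbb C^D=\mathbb R^{2D}$ with covariance $1/(2D)$ times the identity. Then $\chi=x/|x|$ is Haar random and independent of $|x|$. Also $\mathbb E|x|^2=1$, and $|x|\ge1/2$ with probability at least $1/2$. Note that $\sqrt{\nu Q/D}=\alpha^2$. We use four standard facts.

(a) The Maurey–Pisier inequality [14]. If $F$ is a locally Lipschitz map of polynomial growth into a finite dimensional normed space, with derivative $F'$, then
$$\mathbb E\|F(x)-\mathbb EF\|\le\tfrac\pi2\,\mathbb E\|F'(x)y\| .$$

(b) The bound on Gaussian matrix series [15]. For $d_1\times d_2$ matrices $Z_i$ and independent standard real Gaussians $\gamma_i$, the sum $Z=\sum\gamma_iZ_i$ obeys $\mathbb E\|Z\|\le\sqrt{2v\ln(d_1+d_2)}$. Here $v=\max(\|\mathbb EZZ^\dagger\|,\|\mathbb EZ^\dagger Z\|)\le\sum\|Z_i\|^2$.

(c) Increasing the covariance of a centered Gaussian vector cannot decrease the mean of any norm. This is Jensen's inequality.

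(d) Kirszbraun's theorem [16]. A Lipschitz map from a subset of one Euclidean space to another Euclidean space extends to the whole space with the same constant. If the subset is Pauli invariant and the map is covariant, averaging $R^{-1}F(Rx)$ over the group makes the extension covariant.

We start with $\Omega_0$. The estimate needed here is a version of the approximate nondegeneracy of random codes proved in [12], and we include a short derivation. The matrix $\Gamma(x)=J_x^TJ_x$ has mean $1$. Its derivative is $\Gamma'(x)y=Z+Z^T$, with $Z=J_x^TJ_y$. For a unit vector $c$,

$$(Zc)_P={\rm Re}\langle A_cPx|y\rangle,\qquad(Z^Tc)_P={\rm Re}\langle PA_cx|y\rangle .$$

The vectors $A_cPx$ and $PA_cx$ have length at most $\|x\|_*$. So at fixed $x$, fact (b) applies to $Z$ with $v\le Q\|x\|_*^2/(2D)$. Let $u=\mathbb E\|\Gamma(x)-1\|$. Since $\|x\|_*^2=\|\Gamma(x)\|$, fact (a) gives

$$u\le C\alpha^2\,\mathbb E\|x\|_*\le C\alpha^2\sqrt{1+u}.$$

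Therefore

$$u\le C\alpha^2,\qquad\mathbb E\|x\|_*\le C . \tag{3.10}$$

Averaging $\Gamma(x)$ over $|x|$ gives $\Gamma(\chi)$, so $\mathbb E\|\Gamma(\chi)-1\|\le u$. By Markov's inequality, the complement of $\Omega_0$ has measure at most $C\alpha$.

Now fix $0\le j<\nu$. Consider the set $\Sigma$ of all $x$ with $|x|\ge1/2$ and $x/|x|\in\Omega_j$. By (3.9), $\psi_j$ and $f_j$ are 6-Lipschitz functions of $x$ on $\Sigma$. Use (d) to extend them to covariant 6-Lipschitz functions $\psi(x)$ and $c(x)$ on all of $\mathbb C^D$, and put $F(x)=A_{c(x)}\psi(x)$.

All three functions have mean zero. Indeed $\psi$ and $F$ are odd under $x\to-x$, and $c_P$ is odd under any string that anticommutes with $P$.

At fixed $x$, the vectors $\psi'(x)y$ and $c'(x)y$ are centered Gaussians with covariance at most $36/(2D)$. Facts (a)–(c) and (3.10) therefore give

$$\mathbb E\|\psi(x)\|_*\le C\,\mathbb E\|y\|_*\le C,\qquad\mathbb E\|A_{c(x)}\|\le C\sqrt{\nu Q/D}=C\alpha^2 . \tag{3.11}$$

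The derivative of $F$ has two terms,

$$F'(x)y=A_{c'(x)y}\,\psi(x)+A_{c(x)}\,\psi'(x)y .$$

For the first, use $J_{A_\gamma\psi}=\sum_P\gamma_PJ_{P\psi}$, in which each matrix $J_{P\psi}$ has norm $\|\psi\|_*$. By (b) and (c), its $*$-norm has mean over $y$ at most $C\alpha^2\|\psi(x)\|_*$. The second term is Gaussian with covariance at most $36\|A_{c(x)}\|^2/(2D)$. By (c) and (3.10), its $*$-norm has mean over $y$ at most $C\|A_{c(x)}\|$. Combining these bounds with (a) and (3.11), we find

$$\mathbb E\|F(x)\|_*\le C\alpha^2 . \tag{3.12}$$

On $\Sigma$ we have $A_{c(x)}=A_{f_j}$ and $F(x)=-2\eta_j$. Markov's inequality, applied to (3.11) and (3.12), shows that $\Omega_j\setminus\Omega_{j+1}$ has measure at most $C\alpha$. The restriction $|x|\ge1/2$ costs only a factor of two, since $|x|$ is independent of $\chi$. Summing over $j$, the complement of $\Omega$ has measure at most $C(\nu+1)\alpha\le C\beta$. This completes the proof.

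### 3.4. Unitarity and the arrow of time

Let $\mathcal F$ be a family of subsets of the $n$ Hawking pairs. From now on, $\mathcal L$ consists of all nontrivial strings supported on the matter together with the infalling qubits of some $B\in\mathcal F$. Then $f(\omega)=0$ says that the marginal $\rho_{MB}$ of the final state is maximally mixed for every $B\in\mathcal F$.

Fix such a $B$, with $b$ elements. Let $W,W'$ be arbitrary operators on the matter, on *both* members of the pairs in $B$, and on any apparatus that stays outside. Let $|\Psi\rangle=|\phi\rangle|U\rangle$ and $|\Psi'\rangle=|\phi'\rangle|U\rangle$, where $\phi,\phi'$ are states of the matter and the apparatus. The pairs outside $B$ are untouched. Contracting them replaces $|\omega\rangle\langle\omega|$ by $(2^b/N)\rho_{MB}=1/D$. Hence

$$D\,\langle\Psi'|W'^\dagger|\omega\rangle\langle\omega|W|\Psi\rangle=\langle\Psi'|W'^\dagger W|\Psi\rangle . \tag{3.13}$$

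When $W=W'$ is unitary, (3.13) says that evaporation preserves all inner products exactly. This covers the interior interactions of [2]. It also covers an observer who acts on the radiation outside and then on its partners inside, as in [6].

Now let $W_a$ be a chain of unitaries and projections on the same degrees of freedom, describing a history $a$. With $\rho_i=|\Psi\rangle\langle\Psi|$ and $\rho_f=|\omega\rangle\langle\omega|\otimes1$, the normalized decoherence functional of [1] becomes

$$\mathcal D(a,a')=D\,{\rm Tr}\big[\rho_fW_a\rho_iW_{a'}^\dagger\big]={\rm Tr}\big[W_a\rho_iW_{a'}^\dagger\big]. \tag{3.14}$$

The final state has dropped out. These observers find the usual probabilities, the usual conditions for decoherence, and the usual arrow of time. In [1] this was exact only for observers with no access to $H_{in}$.

The condition $f(\omega)=0$ is also necessary. Any nontrivial string on $M$ and $B$ equals $VPV^\dagger$ for a Clifford unitary $V$ on those qubits and a nontrivial string $P$ on $M$. By (2.2), unitarity for this $V$ forces its expectation value to vanish. So (3.2) is asymptotically the distance from $\chi$ to the nearest final state that tolerates all interactions on the sets in $\mathcal F$.

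Two choices of $\mathcal F$ are of particular interest. First, let $m=o(n)$ and let $\mathcal F$ contain *all* sets of at most $\delta n$ pairs, with $0<\delta<\delta_0$. Then

$$Q=K^2\sum_{k\le\delta n}\binom nk3^k-1=2^{ns(\delta)+o(n)} .$$

So $\beta$ is exponentially small, and the theorem applies to all but an exponentially small fraction of final states. The typical correction is

$$|\omega-\chi|=2^{-n(1-s(\delta))/2+o(n)} . \tag{3.15}$$

For $\delta\ge\delta_0$ the constraints include those for every smaller $\delta$, so by (ii) the correction cannot be exponentially small. The threshold $\delta_0$ is therefore sharp. The same count gives the distance from a random state to the $k$-uniform states, with $\nu$ in place of $n$ and $\delta=k/\nu$.

Only the operators $VPV^\dagger$ enter (2.2), so only the future light cone of the matter is relevant. Unitarity is therefore also exact for every depth $t$ circuit of two-qubit gates on the entire interior, provided $2^tm\le\delta n$.

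Second, let $\mathcal F$ be any family of $2^{o(n)}$ sets, each of size

$$b\le\frac{n-m}2-\epsilon n \tag{3.16}$$

with $\epsilon>0$ fixed. An example is given by the sets of this size made of $o(n)$ runs of consecutively emitted quanta. Then $Q\le|\mathcal F|K^24^b\le2^{-2\epsilon n+o(n)}D$, and the correction is again exponentially small. By taking the union of the two families, one final state handles both.

## 4. Generalizations

So far the interactions have been confined to a set in $\mathcal F$. We now remove this restriction, and then ask whether a different final state could do better. We write $\mathbb E_\Omega$ for the average over $\chi\in\Omega$.

### 4.1. Arbitrary interactions

For any unitary $V$ on the interior, expand $VPV^\dagger=\sum_Ra_{PR}R$ in strings, so that $\sum_Ra_{PR}^2=1$. Define

$$p(V)=\frac1{K^2-1}\sum_{P\neq1\ {\rm on}\ M}\ \sum_{R\notin\mathcal L}a_{PR}^2\ \le1 .$$

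This is the probability that a matter operator spreads beyond the protected sets. We claim that for every $V$

$$\mathbb E_\Omega\,\Delta(V)\le(1+C\beta)\,p(V)\,\Delta_{Haar}. \tag{4.1}$$

To see this, let $u_R=\langle\omega|R|\omega\rangle$. If $R\ne R'$, some string anticommutes with exactly one of them, so (iv) gives $\mathbb E_\Omega u_Ru_{R'}=0$. If $R\in\mathcal L$, then $u_R=0$. For any other $R\neq1$, property (iii) makes $u_R$ a $2(1+3\beta)$-Lipschitz function of $\chi$. Extend it covariantly to the sphere using (d). The extension is even and has mean zero, so it contains no spherical harmonics of degree zero or one. The next eigenvalue of the Laplacian on $S^{2D-1}$ is $4D$. Thus

$$\mathbb E\,u_R^2\le\frac{\mathbb E|\nabla u_R|^2}{4D}\le\frac{(1+3\beta)^2}{D}.$$

Restricting to $\Omega$ costs a factor $1+C\beta$. Substituting in (2.3), and using $1/D\le\beta$, gives (4.1).

The corrected state also retains the kind of simultaneous guarantee found for random maps in [5]. Let $G\ge1$ and $K+G\nu\le N$. With probability at least $1-e^{-K-G\nu}$ over $\chi\in\Omega$, *every* circuit $V$ of at most $G$ two-qubit gates obeys

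$$\|T_V^\dagger T_V-1\|\le C\sqrt{\frac{K+G\nu}N}. \tag{4.2}$$

The usual covering argument applies because of (iii). Fix $V$ and a unit vector $\phi$. By (2.2), $u=|T_V\phi|$ is $2\sqrt K$-Lipschitz in $\chi$, and by (iv), $\mathbb E_\Omega u^2=1$. Extend $u$ to a nonnegative function on the sphere with the same Lipschitz constant. By Lévy's inequality [17], it differs from its median by more than $t$ with probability at most $2e^{-Nt^2/8}$. Since $\mathbb E_\Omega u^2=1$, the median is within $C/\sqrt N$ of one.

The circuits can be approximated to accuracy $1/D$ by a list of $e^{CG\nu}$ circuits, which changes $T_V^\dagger T_V$ by at most $2/N$. The unit vectors $\phi$ have a $1/4$-net of at most $9^{2K}$ points. The norm of a Hermitian matrix is at most twice its largest absolute expectation value on this net. A union bound with $t=C\sqrt{(K+G\nu)/N}$ gives (4.2).

### 4.2. Weak couplings among all the quanta

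Suppose that $V$ is generated by a time dependent Hamiltonian

$$H(t)=h_M+\sum_ih_i+\sum_ih_{Mi}+\sum_{i<j}h_{ij}.$$

Here $i,j$ label infalling qubits, and $h_M$ and $h_{Mi}$ may act on all of the matter. Think of $M$ and the infalling qubits as vertices of a graph. For each link $\ell=(Mi)$ or $(ij)$, put $g_\ell=\int\|h_\ell(t)\|dt$. We say that $V$ has strength $g$ if the $g_\ell$ add up to at most $g$ at each infalling qubit, and to at most $mg$ at $M$. The terms $h_M$ and $h_i$ are unrestricted, and the total interaction can be extensive.

Let $\mathcal F$ contain all sets of fewer than $r$ pairs. We claim that every $V$ of strength $g$ obeys

$$\mathbb E_\Omega\,\Delta(V)\le(1+C\beta)\,e^{2m}(2eg)^{2r}\,\Delta_{Haar},\qquad\|T_V^\dagger T_V-1\|\le K^2e^m(2eg)^r . \tag{4.3}$$

The second bound holds for every $\chi\in\Omega$. When $m=o(n)$ we may take $r=\lceil0.189\,n\rceil$. The first bound then improves on (2.4) exponentially for any fixed $g<1/(2e)$. If $g\to0$ as the black hole grows, the error is smaller than every exponential in $S$.

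The derivation is an expansion of Lieb–Robinson type [18]. Let $\tau(t,t')$ be conjugation by the evolution from $t'$ to $t$. Let $\tau_X$ be the same with only the terms of $H$ supported on $M\cup X$. For $O$ supported on $M\cup X$,

$$\tau(t,t')O=\tau_X(t,t')O-i\sum_\ell\int_{t'}^tdt''\ \tau(t,t'')\big[h_\ell(t''),\tau_X(t'',t')O\big], \tag{4.4}$$

where $\ell$ runs over links with exactly one end in $M\cup X$. Each commutator adds one qubit to the support.

Start with $X$ empty and $O=P$, a nontrivial string on $M$, and apply (4.4) $r$ times. This gives $VPV^\dagger=O_<+O_>$. The operator $O_<$ is a sum of traceless terms, each supported on $M$ and fewer than $r$ infalling qubits. It therefore lies in the span of $\mathcal L$. In each term of $O_>$, the $r$ links form a tree containing $M$. Different orderings of the same tree occupy disjoint regions of the time integration, so

$$\|O_>\|\le2^r\sum_{\text{trees with $r$ links}}\ \prod_\ell g_\ell .$$

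To bound this sum, give each link the weight $zg_\ell$, with $z=1/(eg)$. The total weight of the trees of infalling qubits rooted at $i$ is at most $e$. This follows by induction on the depth, since $\prod_j(1+zg_{ij}e)\le e^{zge}=e$. The trees rooted at $M$ then have total weight at most $\prod_j(1+zg_{Mj}e)\le e^m$. Keeping only those with $r$ links, we get

$$\|O_>\|\le e^m(2eg)^r .$$

Thus $p(V)\le e^{2m}(2eg)^{2r}$ and $|\langle\omega|VPV^\dagger|\omega\rangle|\le e^m(2eg)^r$. Equations (4.1) and (2.2) now give (4.3).

### 4.3. Limits on any final state

In this subsection $\omega$ is an arbitrary final state, and $\langle\cdot\rangle$ denotes its expectation values. The bounds also hold for any ensemble of final states, with $\Delta$ replaced by its mean. They are quantitative forms of the argument for the quantum Singleton bound [19].

First let $B$ be any set of $b>(n-m)/2$ pairs. We claim that some unitary $V$ on the matter and the infalling qubits of $B$ has

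$$\Delta(V)\ge\big(1-2^{\,n-m-2b}\big)\,\Delta_{Haar}. \tag{4.5}$$

The marginal $\rho_{MB}$ has rank at most $2^{n-b}$. Summing over strings on $M$ and $B$ gives

$$\sum_{R\ne1}\langle R\rangle^2=K2^b\,{\rm Tr}\rho_{MB}^2-1\ge\frac{K4^b}N-1 .$$

A random Clifford unitary takes each $P\neq1$ to a uniformly random nontrivial string, up to sign. The mean of $\Delta(V)$ is therefore at least $(K^2-1)(K4^b/N-1)/(K^24^b-1)$, which implies (4.5).

So the threshold in (3.16) cannot be improved. Once $2b-(n-m)$ is large, (4.1) and (4.5) agree to leading order, and the corrected state is optimal there too. The bound also explains why we need $m<n$. With equal dimensions, as in [1], no final state tolerates arbitrary interactions with even one Hawking qubit.

Next let $m\ge2$ and $0<g\le\pi/2$. We claim that some $V$ of strength $g$ has

$$\Delta(V)\ge\frac K{4N}(\sin g)^{\,n-m+2}. \tag{4.6}$$

Together with (4.3), this shows that for $m=o(n)$ and small $g$, the best mean square error that an ensemble of final states can guarantee is $(K/N)\,g^{\Theta(n)}$.

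For a string $Y$ on the infalling qubits, define $w(Y)=\sum_{P\ne1}\langle P\otimes Y\rangle^2$, with $P$ on $M$. Put $b=\lfloor(n-m)/2\rfloor+1$ and $d=2^b$. Choose disjoint sets $B_1,B_2$ of size $b$. The remaining infalling qubits $E$ have dimension $N/d^2$. Since $\omega$ is pure,

$${\rm Tr}\rho_{MB_1}^2={\rm Tr}\rho_{B_2E}^2\ge\frac{d^2}N\,{\rm Tr}\rho_{B_2}^2,$$

and likewise with $1$ and $2$ exchanged. Using ${\rm Tr}\rho_{B_i}^2\ge1/d$, we find

$$\sum_{i=1,2}\ \sum_{Y\ {\rm on}\ B_i}w(Y)=\sum_{i=1,2}\big(Kd\,{\rm Tr}\rho_{MB_i}^2-d\,{\rm Tr}\rho_{B_i}^2\big)\ge2\Big(\frac{Kd^2}N-1\Big).$$

There are $2d^2$ terms on the left, and $Kd^2/N\ge2$. So some $Y$ acting nontrivially on $k\le b$ qubits has $w(Y)\ge K/(2N)$. If $k=0$, then $V=1$ satisfies (4.6).

Otherwise write $Y=Y_1\cdots Y_k$. For $j<k$, let $Y_j'$ and $Y_j''$ be the other two Pauli matrices on qubit $j$, and set $Y_k'=Y_k$. For a string $R$ on $M$ and signs $\epsilon_j=\pm1$, define

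$$q_1=R\,Y_1',\qquad q_j=Y_{j-1}''Y_j'\ \ (j\ge2),\qquad V=e^{-i\epsilon_kgq_k/2}\cdots e^{-i\epsilon_1gq_1/2}.$$

Each infalling qubit takes part in at most two gates, so $V$ has strength $g$. In conjugation by the $j$th gate, the part odd in $\epsilon_j$ is $-\frac i2\epsilon_j\sin g\,[q_j,\,\cdot\,]$. If $P$ anticommutes with $R$, each $q_j$ anticommutes with the string produced before it. Averaging over the signs then gives

$$\mathbb E_\epsilon\big[\epsilon_1\cdots\epsilon_k\,VPV^\dagger\big]=\pm(\sin g)^k\,P'\otimes Y,$$

where $P'$ is the string proportional to $RP$. The map $P\to P'$ permutes the strings that anticommute with $R$. By the Cauchy–Schwarz inequality,

$$\mathbb E_\epsilon\,\Delta(V)\ge(\sin g)^{2k}\sum_{P':\,\{P',R\}=0}\langle P'\otimes Y\rangle^2 .$$

Each $P'\ne1$ anticommutes with half of the strings $R$. Averaging over $R$ therefore gives at least $\frac12(\sin g)^{2k}w(Y)$. Since $2k\le n-m+2$, this proves (4.6).

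## 5. Conclusion

We have shown that exact unitarity does not require a final state tuned to the interactions behind the horizon, as long as they involve a limited fraction of the Hawking quanta. A generic final state needs only one exponentially small correction. That correction depends on how the interior is divided into modes, but not on the couplings or on what an infalling observer decides to do. For the interactions it does not remove exactly, the corrected state is asymptotically at least as good as a random one, and it is much better at weak coupling.

Several questions remain. We have used the microcanonical qubit model, and Pauli covariance was essential to the proof, so a thermal Unruh state would need a further argument. Experiments that decode more than half of the radiation lie outside (3.14). We therefore have not addressed the difficulty with their probabilities raised in [20] and revisited in [21]. Finally, we have not derived the final state from quantum gravity. What the construction shows is that a correction as small as (3.15) is enough, and it would be interesting to see whether gravity supplies one.
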